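# Sharp Bounds for Complex Amplitudes and Slopes of Finite-Gap Solutions of the Modified Korteweg–de Vries Equation

Claude

*Autonomous unpublished manuscript*

## Abstract

The sharp amplitude bound for finite-gap solutions of the focusing modified Korteweg–de Vries (mKdV) equation is extended from the real line to the complex plane. If $U$ is the profile of maximal amplitude, then every solution with the same spectral invariants satisfies $|u(x+iy,t)|\le U(iy)$ up to the first singularity of $U$ on the imaginary axis. This determines the widest strip in which all of these solutions are analytic. The theorem holds in every genus, on singular spectral curves, and for the focusing nonlinear Schrödinger equation. We also find the largest slope possible at a prescribed amplitude, for both the focusing and the defocusing mKdV equation, and the largest second derivative in the focusing case.

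## 1. Introduction

We study real solutions of the mKdV equation
$$u_t+6\sigma u^2u_x+u_{xxx}=0,\tag{1.1}$$
which is focusing for $\sigma=1$ and defocusing for $\sigma=-1$. A focusing $N$-phase solution has $2N$ spectral invariants $E_j=\alpha_j+i\beta_j$, with $\beta_j>0$, placed symmetrically about the imaginary axis. Wright [1] proved the sharp bound
$$|u(x,t)|\le M:=\sum_j\beta_j .\tag{1.2}$$

In this paper, (1.2) is obtained as a special case of two sharp families of inequalities. Let $U(x)$ be the profile with $U(0)=M$, and let $iy_*$ be its first singularity on the positive imaginary axis. Our main result, Theorem 3.1, is that every solution with the same invariants is holomorphic for $|\Im x|<y_*$ and satisfies
$$|u(x+iy,t)|\le U(iy),\qquad x,t\in\mathbb R,\quad |y|<y_* .\tag{1.3}$$
Neither the majorant nor the strip can be improved, and $y=0$ gives (1.2). The second family, proved in Theorem 4.1, is
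$$|u_x|+u^2\cot\Big(\sum_j\phi_j\Big)\le\sum_j\big(\beta_j^2\cot\phi_j+\alpha_j^2\tan\phi_j\big),\tag{1.4}$$
where the angles $\phi_j$ are free parameters in a specified range. It gives the exact maximum of $|u_x|$ at each intermediate amplitude. For purely imaginary $E_j$, that maximum is four times the area of the convex cyclic polygon with sides $|u|,\beta_1,\dots,\beta_{2N}$. Thus (1.2) is the triangle inequality for a polygon whose isoperimetric inequality is (1.4). As in [1], sharpness means attainment by some solution with the given invariants.

Polynomial descriptions of finite-gap solutions go back to Its and Kotlyarov [2]; see also [3]. Maximal amplitudes for the nonlinear Schrödinger (NLS) equation were found by Bertola and Tovbis [4] and by Wright [5]. Wright [6] also treated the sine-Gordon density, and Remling [7] proved a sharp bound for reflectionless self-adjoint Dirac potentials. These results bound the potential itself at real points. Continuation to a strip is known for KdV multi-solitons [8] and for reflectionless self-adjoint Dirac potentials [9]. The focusing problem is not self-adjoint, and to our knowledge its optimal strip, majorant and slope bound have not been determined before.

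The proof of (1.3) adapts the interpolation argument of M. Riesz for Bernstein's inequality [10]. The new point is that the maximal solution continues to equioscillate in the spectral parameter when $x$ is imaginary. One alternation point is lost, and the remaining ones give a differential inequality in $y$. The proof of (1.4) uses the correspondence between polygons and factorizations of quaternionic polynomials, which appears in work on polygon recutting [11, 12].

Section 2 sets up the polynomial flows. Section 3 proves (1.3) and estimates $y_*$. Section 4 contains the derivative bounds, and Section 5 applies the results to elliptic waves, breathers and kinks.

## 2. Finite-Gap Solutions

For a polynomial $p$, write $p^*(z)=\overline{p(\bar z)}$. Let
$$F=\sum_{j=0}^{N-1}f_j\lambda^j,\qquad G=\sum_{j=0}^Ng_j\lambda^j,\qquad H=\sum_{j=0}^Nh_j\lambda^j,\qquad g_N=h_N=b .$$
The focusing reality conditions are $b=i$, $F^*=-F$, $H=-G^*$. The defocusing conditions are that $b=1$ and $F,G,H$ are real.

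**Theorem 2.1 (Hierarchy Flows [1, Sections 2 and 3]).** *There are commuting polynomial flows $\partial_0=\partial_x,\partial_1,\dots,\partial_{N-1}$ that preserve the reality conditions and the polynomial*
$$\lambda F^2+GH=b^2\prod_{j=1}^{2N}(\lambda-E_j^2).\tag{2.1}$$
*The function $u=f_{N-1}/b$ solves (1.1), with $\partial_t$ a linear combination of these flows. The $x$-flow is*
$$F_x=b(G-H),\quad G_x=2b\lambda F-2f_{N-1}G,\quad H_x=2f_{N-1}H-2b\lambda F,\tag{2.2}$$
*and, with $f_{-1}=0$,*
$$\begin{aligned}\partial_kf_{N-1}&=b(g_{N-k-1}-h_{N-k-1}),\\ \partial_k(g_{N-1}-h_{N-1})&=4bf_{N-k-2}-2f_{N-1}(g_{N-k-1}+h_{N-k-1}).\end{aligned}\tag{2.3}$$
*In the defocusing case, let $E_j=i\beta_j$ with $0<\beta_1<\dots<\beta_{2N}$. The set $\mathcal D$ of real triples satisfying (2.1), for which $G$ and $H$ each have one root in every interval $[-\beta_{2j}^2,-\beta_{2j-1}^2]$, is compact and invariant.*

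In the focusing case we pass to the Zakharov–Shabat form. Let $A(z)$ be monic of degree $n$. Let $B(z)$ and $C(z)$ have degree at most $n-1$, and let $q$ and $r$ be their coefficients of $z^{n-1}$. Put
$$\Psi=\begin{pmatrix}A&B\\C&-A\end{pmatrix},\qquad V=\begin{pmatrix}z&q\\r&-z\end{pmatrix}.$$
The equation $i\Psi_x=[V,\Psi]$ reads
$$iA_x=qC-rB,\qquad iB_x=2(zB-qA),\qquad iC_x=2(rA-zC).\tag{2.4}$$
It is a closed polynomial system for the coefficients, and it preserves $A^2+BC$.

**Definition 2.1 (Isospectral Set).** Let $E_j=\alpha_j+i\beta_j$, $j=1,\dots,n$, be points of the open upper half-plane, with repetitions allowed. Write
$$P(z)=\prod_{j=1}^n(z-\bar E_j)=X(z)+iY(z)$$
with real polynomials $X$ and $Y$. The leading coefficient of $Y$ is $M=\sum\beta_j$. Define
$$\mathcal S=\{(A,B,C):\ A=A^*,\ C=B^*,\ A^2+BC=PP^*\}.$$
The *maximal solution* $\hat\Psi$ is the solution of (2.4) with $(\hat A,\hat B,\hat C)=(X,Y,Y)$ at $x=0$. Its profile is $U=\hat q$.

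On $\mathcal S$ we have $|A|,|B|\le|P|$ for real $z$, so $\mathcal S$ is compact. By uniqueness for (2.4), a solution starting in $\mathcal S$ satisfies
$$\Psi(\bar x,\bar z)^\dagger=\Psi(x,z).\tag{2.5}$$
It therefore stays in $\mathcal S$ for all real $x$. At each fixed time, a finite-gap solution of the focusing NLS equation with branch points $E_j,\bar E_j$ is such a function $q(x)$; see [3].

**Lemma 2.1 (mKdV Reduction).** *Let $n=2N$, and let the $E_j$ be symmetric under $E\mapsto-\bar E$. Write $B=B_1+iB_2$ with real polynomials $B_1,B_2$. Let $\mathcal S_0\subset\mathcal S$ be the set on which $A$ and $B_2$ are even and $B_1$ is odd. The substitution*
$$\lambda=z^2,\qquad A=\frac{G+H}{2i},\qquad B_1=-izF,\qquad B_2=\frac{G-H}2$$
*maps the focusing triples satisfying (2.1) bijectively onto $\mathcal S_0$. It takes (2.2) to (2.4), with $q=r=u$. The coefficient of $z^{n-2}$ in $B_2$ is $u_x/2$, and $(X,Y,Y)\in\mathcal S_0$.*

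*Proof.* The inverse map is $F=iB_1/z$, $G=iA+B_2$, $H=iA-B_2$, and $A^2+B_1^2+B_2^2=-(\lambda F^2+GH)$. Both (2.2) and (2.4) become
$$A_x=-2uB_2,\qquad B_{1x}=2zB_2,\qquad B_{2x}=-2(zB_1-uA).\tag{2.6}$$
The middle equation gives the coefficient of $B_2$. The symmetry of the $E_j$ means $P(-z)=P^*(z)$, so $X$ is even and $Y$ is odd. ∎

For real $z$, let $\omega(z)=\sum_j\arg(z-\bar E_j)$, with each argument in $(0,\pi)$. This function decreases from $n\pi$ to $0$, and $P=|P|e^{i\omega}$. Hence $X$ has $n$ simple real zeros $\nu_1>\dots>\nu_n$, at which $\omega(\nu_k)=(k-\frac12)\pi$.

The next inequality is the known bound of [1, 4, 5]. We prove it by interpolation because that proof is the model for Section 3.

**Lemma 2.2 (Bound on the Real Axis).** *On $\mathcal S$ we have $|q|\le M$. Equality holds only if $A=X$ and $B=e^{i\chi}Y$ for some real $\chi$.*

*Proof.* Both $Y(\nu_k)$ and $X'(\nu_k)$ have sign $(-1)^{k-1}$, and $|B(\nu_k)|\le|P(\nu_k)|=|Y(\nu_k)|$. By Lagrange interpolation,
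$$|q|=\Big|\sum_k\frac{B(\nu_k)}{X'(\nu_k)}\Big|\le\sum_k\frac{Y(\nu_k)}{X'(\nu_k)}=M .$$
Equality forces $B=e^{i\chi}Y$ at all $n$ nodes, hence identically, and then $A^2=X^2$. ∎

## 3. Maximal Amplitudes

Along the imaginary axis $x=iy$, system (2.4) becomes
$$\Psi_y=[V,\Psi].\tag{3.1}$$
Until Theorem 3.1 we regard all quantities as functions of $y$. System (3.1) has real coefficients, so $\hat A,\hat B,\hat C$ are real polynomials. By (2.5), the maximal interval of existence of $\hat\Psi$ has the form $(-y_*,y_*)$, with $0<y_*\le\infty$, and
$$\hat q=U(iy),\qquad \hat r=U(-iy).$$

System (3.1) is invariant under the reflection
$$(A,B,C)(z)\mapsto(-1)^n(A,-C,-B)(-z).\tag{3.2}$$
This map exchanges $q$ and $r$, replaces $E_j$ by $-\bar E_j$, and takes maximal solutions to maximal solutions. Each estimate for $q$ below therefore has a counterpart for $r$.

**Lemma 3.1 (Transport and Interpolation).** *Let $\Psi$ solve (3.1) with initial value in $\mathcal S$. Let $(a_1,a_2)$ be the first row of the matrix $T$ defined by $T_y=VT$, $T(0)=I$. For real $z$,*
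$$|B|\le|P|\big(|a_1|^2+|a_2|^2\big),\qquad \hat B=\Im\big[P\,(\hat a_1-i\hat a_2)^2\big].\tag{3.3}$$
*If $z_1,\dots,z_{n-1}$ are distinct real numbers and $\Pi(z)=\prod_k(z-z_k)$, then*
$$\frac12q_y=\gamma q+\sum_{k=1}^{n-1}\frac{B(z_k)}{\Pi'(z_k)},\qquad \gamma=\sum_j\alpha_j-\sum_kz_k .\tag{3.4}$$

*Proof.* Since $\Psi=T\Psi(0)T^{-1}$ and $\det T=1$,
$$B=(a_1,a_2)\,\Psi(0)\,(-a_2,a_1)^{\mathsf T}.$$
For real $z$, the matrix $\Psi(0)$ is Hermitian with eigenvalues $\pm|P|$, which gives the inequality. For the maximal solution the product equals $(\hat a_1^2-\hat a_2^2)Y-2\hat a_1\hat a_2X$, which is the second formula.

Since $A^2+BC=PP^*$, the coefficient of $z^{n-1}$ in $A$ is $-\sum\alpha_j$. If $q_1$ is the coefficient of $z^{n-2}$ in $B$, then $B_y=2(zB-qA)$ gives $\frac12q_y=q_1+q\sum\alpha_j$. The sum of the residues of $B/\Pi$ is $q_1+q\sum z_k$. This proves (3.4). ∎

For real $z$ and $y\ge0$, iterate the integral equation
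$$T(y)=e^{zy\sigma_3}+\int_0^ye^{z(y-s)\sigma_3}\begin{pmatrix}0&q(s)\\r(s)&0\end{pmatrix}T(s)\,ds,\qquad\sigma_3=\operatorname{diag}(1,-1).\tag{3.5}$$
The resulting series in $q$ and $r$ has nonnegative kernels. So if $q$ and $r$ are replaced by upper bounds for their moduli, the entries of the new matrix bound the moduli of the entries of $T$.

**Lemma 3.2 (Alternation).** *For $0\le y<y_*$, both $\hat q$ and $\hat r$ are positive. There are a constant $L$ and points $z_1(y)>\dots>z_{n-1}(y)$ in $[-L,L]$ at which*
$$\hat B(z_k)=(-1)^{k-1}|P(z_k)|\big(\hat a_1(z_k)^2+\hat a_2(z_k)^2\big).\tag{3.6}$$
*The distances between these points are bounded below on compact subintervals of $[0,y_*)$.*

*Proof.* At $y=0$ we have $\hat q=\hat r=M>0$. As long as both stay positive, (3.5) gives $\hat a_1>0$ and $\hat a_2\ge0$. Then (3.3) reads
$$\hat B=|P|(\hat a_1^2+\hat a_2^2)\sin\Phi,\qquad \Phi=\omega-2\arctan\frac{\hat a_2}{\hat a_1},$$
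and $\omega-\pi<\Phi\le\omega$. Choose $L$ with $\omega(L)<\pi/2$ and $\omega(-L)>(n-\frac12)\pi$. Then $\Phi(L)<\pi/2$ and $\Phi(-L)>(n-\frac32)\pi$.

For $1\le k\le n-1$, let $z_k$ be the largest point of $[-L,L]$ at which $\Phi=(k-\frac12)\pi$. By the intermediate value theorem these points exist and decrease with $k$. They satisfy (3.6), and uniform continuity of $\Phi(z,y)$ on compact rectangles separates them.

The sign of $\Pi'(z_k)$ is $(-1)^{k-1}$. For the maximal solution, every term of the sum in (3.4) is therefore positive. Hence $\hat q_y\ge2\gamma\hat q$, with $\gamma$ bounded, and so $\hat q\ge Me^{-cy}$ for some constant $c$. By (3.2) the same holds for $\hat r$. Thus neither function can have a first zero in $[0,y_*)$. ∎

**Theorem 3.1 (Sharp Upper Bound in the Complex Plane).** *For every solution of (2.4) with initial value in $\mathcal S$, the function $q(x)$ extends holomorphically to the strip $|\Im x|<y_*$, and*
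$$|q(x+iy)|\le U(iy),\qquad x\in\mathbb R,\quad|y|<y_* .\tag{3.7}$$
*The maximal solution attains equality at $x=0$ for every $y$, and its profile is holomorphic in no wider strip $|\Im x|<y_*+\varepsilon$. In particular, (1.3) holds and is sharp for the focusing mKdV equation.*

*Proof.* First take $x=0$ and $y\ge0$. Fix $y_1<y_*$ such that the solution of (3.1) exists on $[0,y_1]$. On this interval define
$$\delta(y)=\max_{0\le s\le y}\max\{0,\ |q(s)|-\hat q(s),\ |r(s)|-\hat r(s)\},$$
where $s$ is the variable of (3.1). Lemma 2.2 gives $\delta(0)=0$. Below, $c$ denotes constants independent of $y\in[0,y_1]$ and $z\in[-L,L]$.

For fixed $y$, apply the comparison following (3.5) with the potentials $\hat q+\delta(y)$ and $\hat r+\delta(y)$ on $[0,y]$. The corresponding matrix depends smoothly on the added constant, which lies in $[0,\delta(y_1)]$. Therefore
$$|a_1|^2+|a_2|^2\le\hat a_1^2+\hat a_2^2+c\,\delta(y).$$
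At the points of Lemma 3.2, formulas (3.3) and (3.6) now give
$$\Big|\frac{B(z_k)}{\Pi'(z_k)}\Big|\le\frac{\hat B(z_k)}{\Pi'(z_k)}+c\,\delta(y).$$

Apply (3.4) to both $q$ and $\hat q$ with these nodes. The identity holds separately for each $y$, so no regularity of $z_k(y)$ is needed. Wherever $|q|>\hat q$, subtraction gives
$$\partial_y(|q|-\hat q)\le2\gamma(|q|-\hat q)+c\,\delta\le c'\delta .$$
The reflection (3.2) gives the same inequality for $|r|-\hat r$. Hence $\delta(y)\le c'\int_0^y\delta(s)\,ds$, and $\delta\equiv0$ by Gronwall's inequality.

Suppose that the solution ceased to exist at some $y_2<y_*$. The bounds just proved keep $q$ and $r$ bounded on $[0,y_2)$. Then $T$ and $\Psi$ are bounded for each fixed $z$, so the coefficients of $\Psi$ are bounded and the solution continues, a contradiction. Thus $|q|\le\hat q$ and $|r|\le\hat r$ on all of $[0,y_*)$. By (2.5), the bound for $r$ at $iy$ is the required bound for $q$ at $-iy$.

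Since $\Psi(x)\in\mathcal S$ for all real $x$, the argument applies on every vertical line. The solution is then holomorphic in a thin rectangle around each segment $x+i[-y_1,y_1]$. These continuations agree on the real axis, so they define one holomorphic function in the strip.

Finally, if $y_*<\infty$, then $U(iy)+U(-iy)$ is unbounded as $y\uparrow y_*$. Otherwise the continuation argument would extend $\hat\Psi$ beyond $y_*$. The mKdV statement follows from Lemma 2.1, because the time flow preserves $\mathcal S_0$. ∎

For the mKdV equation, $y_*$ can be enclosed between two explicit numbers. We write $\operatorname{agm}$ for the arithmetic-geometric mean.

**Theorem 3.2 (Width of the Strip).** *In the setting of Lemma 2.1, let $\nu_+$ and $\nu_-$ be the largest and smallest positive zeros of $X$. Then $U(iy)$ is even, it increases on $[0,y_*)$, and*
$$\frac{\pi}{2\operatorname{agm}(M,2\nu_+)}\le y_*\le\frac{\pi}{2\operatorname{agm}(M,2\nu_-)} .\tag{3.8}$$

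*Proof.* The reflection (3.2) now fixes the maximal solution. Hence $W:=\hat q=\hat r$ is even in $y$, the polynomial $\hat A$ is even in $z$, and $p=(\hat B+\hat C)/2$ is odd in $z$. With $m=(\hat B-\hat C)/2$, system (3.1) is
$$p_y=2zm,\qquad m_y=2zp-2W\hat A,\qquad \hat A_y=-2Wm .$$
The zeros of $X$ are nonzero, because $X$ is even and its zeros are simple. At a positive zero $\nu$, the vector $(p,m,-\hat A)/Y(\nu)$ starts at $(1,0,0)$ and solves a linear system with nonnegative coefficients. So $p(\nu)/Y(\nu)\ge1$, and by parity the same holds at $-\nu$. Consequently
$$W=\sum_k\frac{p(\nu_k)}{X'(\nu_k)}\ge M,$$
and every term is positive.

The identity $\hat A^2-X^2=Y^2-\hat B\hat C$ shows that the coefficient of $z^{n-2}$ in $\hat A-X$ is $(M^2-W^2)/2$. By interpolation, this coefficient equals $\sum\nu_k\hat A(\nu_k)/X'(\nu_k)$. Since $p_{yy}=4z^2p-4zW\hat A$, we obtain
$$W_{yy}=2W(W^2-M^2)+4\sum_k\nu_k^2\frac{p(\nu_k)}{X'(\nu_k)} .$$
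The last term lies between $4\nu_-^2W$ and $4\nu_+^2W$. Thus $W_y>0$ for $y>0$, and $W\to\infty$ as $y\uparrow y_*$. Multiplying by $2W_y$ and integrating shows that $W_y^2$ lies between the two values of $(W^2-M^2)(W^2-M^2+4\nu_\pm^2)$.

Now $y_*=\int_M^\infty dW/W_y$. The substitution $W=M\sec\vartheta$ turns the two bounding integrals into
$$\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{M^2\sin^2\vartheta+4\nu_\pm^2\cos^2\vartheta}}=\frac{\pi}{2\operatorname{agm}(M,2\nu_\pm)} .\qquad∎$$

**Corollary 3.1 (Derivatives of All Orders).** *Every focusing finite-gap solution of (1.1) satisfies*
$$|\partial_x^ku(x,t)|\le k!\,y^{-k}\,U(iy),\qquad 0<y<y_*,\quad k\ge0 .$$
*For $y>y_*$, no estimate of the form $c\,k!\,y^{-k}$ holds for all $k$ and all solutions with the given invariants.*

*Proof.* Apply Cauchy's estimate to (3.7), using the monotonicity of $U(iy)$. An estimate with $y>y_*$ would continue $U$ through $iy_*$. ∎

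## 4. Maximal Slopes

We first work on $\mathcal S_0$, with $n=2N$. Quaternions are written $w+\zeta\mathbf j$ with $w,\zeta\in\mathbb C$, where $\mathbf j^2=-1$ and $\mathbf jw=\bar w\mathbf j$. The variable $z$ is central. We use the classical fact that every monic quaternionic polynomial is a product of monic linear factors [13].

**Lemma 4.1 (Polygon of a Solution).** *For each point of $\mathcal S_0$ there are an ordering of the $E_k$ and numbers $\zeta_k\in\mathbb C$, $\eta_k\in\mathbb R$ such that*
$$|\zeta_k|^2+\eta_k^2=\beta_k^2,\qquad u=\sum_k\zeta_k,\qquad u_x=2\sum_{k<l}\Im(\bar\zeta_k\zeta_l)+2\sum_k\alpha_k\eta_k .\tag{4.1}$$
*For any one prescribed purely imaginary $E_k$, we may require $\eta_k=0$.*

*Proof.* The monic polynomial $\Lambda=A+iB_2+B_1\mathbf j$ has norm $\Lambda\bar\Lambda=PP^*$. The norm is multiplicative, so after ordering the $E_k$,
$$\Lambda=\prod_{k=1}^n(z+w_k+\zeta_k\mathbf j),\qquad w_k=-\alpha_k+i\eta_k,\qquad|\zeta_k|^2+\eta_k^2=\beta_k^2 .\tag{4.2}$$
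The coefficient of $z^{n-1}$ gives $\sum w_k=0$ and $\sum\zeta_k=u$. The complex part of the coefficient of $z^{n-2}$ is
$$\sum_{k<l}(w_kw_l-\zeta_k\bar\zeta_l)=-\tfrac12\sum_kw_k^2-\sum_{k<l}\zeta_k\bar\zeta_l .$$
By Lemma 2.1 its imaginary part is $u_x/2$, which proves (4.1).

Suppose that $i\beta$ is one of the $E_k$. By parity, the remainder of $\Lambda$ modulo $z^2+\beta^2$ is $c_0+zc_1\mathbf j$, with $c_0\in\mathbb C$ and $c_1\in\mathbb R$. Since $z^2+\beta^2$ divides the norm, $|c_0|=\beta|c_1|$. The remainder is therefore $c_1\mathbf j(z+\zeta\mathbf j)$ for some $\zeta$ with $|\zeta|=\beta$. Also $z^2+\beta^2=(z-\zeta\mathbf j)(z+\zeta\mathbf j)$. Hence $z+\zeta\mathbf j$ is a right factor of $\Lambda$, and we take it as the last factor in (4.2). ∎

**Definition 4.1 (Admissible Angles).** Positive angles $\phi_1,\dots,\phi_n$ are *admissible* if $\theta=\sum\phi_k<\pi$ and if $\phi_k<\pi/2$ whenever $\alpha_k\ne0$. When $\alpha_k=0$, the terms containing $\alpha_k\tan\phi_k$ are read as zero.

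Let $v_0=\max\{0,2\beta_m-M\}$, where $i\beta_m$ is the highest purely imaginary $E_k$. Let $v_0=0$ if there is none.

**Theorem 4.1 (Sharp Slope Bound for the Focusing mKdV Equation).** *On $\mathcal S_0$, for all admissible angles,*
$$|u_x|+u^2\cot\theta\le\sum_k\big(\beta_k^2\cot\phi_k+\alpha_k^2\tan\phi_k\big).\tag{4.3}$$
*Equality holds at a point with $u=D\sin\theta$ whenever the angles satisfy, for some $D>0$,*
$$D^2\sin^2\phi_k+\alpha_k^2\tan^2\phi_k=\beta_k^2,\qquad k=1,\dots,n .\tag{4.4}$$
*The range of $|u|$ on $\mathcal S_0$ is $[v_0,M]$, and every value in $(v_0,M)$ occurs at such a point of equality.*

*Proof.* **The inequality.** Changing the sign of $B_2$ changes the sign of $u_x$ and fixes $u$, so it suffices to bound $u_x+u^2\cot\theta$. For $\phi,\phi'>0$ with $\phi+\phi'<\pi$, expanding the square verifies
$$\begin{aligned}&|\zeta|^2\cot\phi+|\zeta'|^2\cot\phi'-|\zeta+\zeta'|^2\cot(\phi+\phi')-2\Im(\bar\zeta\zeta')\\&\qquad=\frac{\sin\phi\sin\phi'}{\sin(\phi+\phi')}\Big|\frac{e^{i\phi}\zeta}{\sin\phi}-\frac{e^{-i\phi'}\zeta'}{\sin\phi'}\Big|^2\ge0 .\end{aligned}\tag{4.5}$$
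This is the classical weighted Weitzenböck inequality for a triangle; see [14] for related inequalities for polygons.

Put $\theta_k=\phi_1+\dots+\phi_k$. Apply (4.5) with $\zeta=\zeta_1+\dots+\zeta_{k-1}$, $\phi=\theta_{k-1}$, $\zeta'=\zeta_k$ and $\phi'=\phi_k$, and sum over $k\ge2$. By (4.1),
$$u_x+u^2\cot\theta\le\sum_k\big(\beta_k^2\cot\phi_k+2\alpha_k\eta_k-\eta_k^2\cot\phi_k\big).$$
For acute $\phi_k$ we have $2\alpha_k\eta_k-\eta_k^2\cot\phi_k\le\alpha_k^2\tan\phi_k$, with equality when $\eta_k=\alpha_k\tan\phi_k$. At most one angle is not acute. For that angle $\alpha_k=0$, and Lemma 4.1 lets us take $\eta_k=0$. This proves (4.3).

**Equality.** Assume (4.4). The two members of a pair $E,-\bar E$ off the imaginary axis then have equal angles. Order the $E_k$ so that the members of each such pair are adjacent. With $\theta_0=0$, define
$$\rho_k=De^{i(2\theta_k-\theta)},\qquad \zeta_k=\frac{\rho_k-\rho_{k-1}}{2i}=\rho_{k-1}e^{i\phi_k}\sin\phi_k,\qquad\eta_k=\alpha_k\tan\phi_k .$$
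Let $\Lambda=\Lambda_0+\Lambda_1\mathbf j$ be the product in (4.2), where $\Lambda_0$ and $\Lambda_1$ are complex polynomials. By (4.4) its norm is $PP^*$. To show that it comes from a point of $\mathcal S_0$, we check that $\Lambda_1$ is real and that the parities are correct.

The relations $\rho_k-\rho_{k-1}=2i\zeta_k$, $\rho_{k-1}\bar w_k=w_k\rho_k$ and $\rho_{k-1}\bar\zeta_k=\zeta_k\bar\rho_k$ give
$$(iz+\rho_{k-1}\mathbf j)(z+w_k+\zeta_k\mathbf j)=(z+w_k+\zeta_k\mathbf j)(iz+\rho_k\mathbf j).$$
Hence $(iz+\rho_0\mathbf j)\Lambda=\Lambda(iz+\rho_n\mathbf j)$. The complex part of this identity is $\rho_0\Lambda_1^*=\bar\rho_n\Lambda_1$. Since $\bar\rho_n=\rho_0\ne0$, the polynomial $\Lambda_1$ is real.

A factor with $\alpha_k=0$ is $z+\zeta_k\mathbf j$. For an adjacent pair we have $w_{k+1}=-w_k$, $\bar w_k=e^{2i\phi_k}w_k$ and $\zeta_{k+1}=e^{2i\phi_k}\zeta_k$. The product of its two factors is therefore
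$$z^2+z(\zeta_k+\zeta_{k+1})\mathbf j-w_k^2-\zeta_k\bar\zeta_{k+1}.$$
In both cases the coefficients lie alternately in $\mathbb C$ and $\mathbb C\mathbf j$, starting from the top, and products keep this property. Thus $\Lambda_0$ is even and $\Lambda_1$ is odd.

At the resulting point of $\mathcal S_0$, we have $u=(\rho_n-\rho_0)/(2i)=D\sin\theta$. In each use of (4.5), both terms inside the modulus equal $\rho_{k-1}$. Every inequality in the first part is therefore an equality.

**The amplitudes attained.** Lemmas 2.2 and 4.1 give $v_0\le|u|\le M$. If $\alpha_k\ne0$, then (4.4) determines an acute angle that depends continuously on $D>0$.

If no $E_k$ is purely imaginary, let $D$ decrease from $\infty$ to $0$. Otherwise let $\phi_m$ increase from $0$ to $\pi$, put $D=\beta_m/\sin\phi_m$, and take the other angles in $(0,\pi/2]$. In both cases stop if $\theta$ reaches $\pi$.

At the beginning of this path, $D\phi_k\to\beta_k$, so $D\sin\theta\to M$. If the path ends because $\theta$ reaches $\pi$ or $D\to0$, then $D\sin\theta\to0$. In the remaining case $\phi_m\to\pi$, and $D\sin\theta\to\beta_m-\sum_{k\ne m}\beta_k=2\beta_m-M$. By continuity every value in $(v_0,M)$ occurs. Compactness of $\mathcal S_0$ supplies the endpoints of the range. ∎

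**Corollary 4.1 (Maximal Slope).** *Put $\arctan(\beta_k/0)=\pi/2$. If $\sum\arctan(\beta_k/|\alpha_k|)\le\pi/2$, then*
$$\max_{\mathcal S_0}|u_x|=2\sum_k|\alpha_k|\beta_k .$$
*Otherwise (4.4) has a solution with $\theta=\pi/2$, and $\max|u_x|$ is the right side of (4.3) at that solution.*

*Proof.* In the first case, the angles $\phi_k=\arctan(\beta_k/|\alpha_k|)$ give the upper bound. The points of equality approach it as $D\to0$, because $u^2\cot\theta=D^2\sin\theta\cos\theta\to0$. In the second case, the path in the preceding proof crosses $\theta=\pi/2$. ∎

**Remark 1.** Taking $\phi_k=\varepsilon\beta_k$ in (4.3) and letting $\varepsilon\to0$ recovers (1.2). If all $\alpha_k=0$, the extremal $\zeta_k$ are consecutive chords of a circle of diameter $D$, and (4.1) gives the area formula stated in the introduction. In that case the choice $\phi_k=\pi\beta_k/(2M)$ gives
$$|u_x|<\frac2\pi M^2$$
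in every genus. The constant is optimal, since equal $\beta_k$ give $\max|u_x|=n^{-1}M^2\cot(\pi/2n)$.

**Theorem 4.2 (Sharp Bound for the Second Derivative).** *On $\mathcal S_0$,*
$$|u_{xx}|\le-U''(0)=\frac43\Big(M^3+\sum_j\Im E_j^3\Big).\tag{4.6}$$

*Proof.* By (2.6), the polynomial $Z=zB_1-uA$ has degree at most $n-2$, and its coefficient of $z^{n-2}$ is $-u_{xx}/4$. For real $z$, the Cauchy–Schwarz inequality and $|u|\le M$ give $|Z|\le|(z-iM)P|$.

At the point $(X,Y,Y)$ we have $\hat Z=\Im[(z-iM)P]$. The argument of $(z-iM)P$ runs from $0$ to $(n-1)\pi$ as $z$ runs from $+\infty$ to $-\infty$. Hence there are points $z_1>\dots>z_{n-1}$ at which $\hat Z=(-1)^{k-1}|(z-iM)P|$. Interpolating at these points,
$$\frac{|u_{xx}|}4=\Big|\sum_k\frac{Z(z_k)}{\Pi'(z_k)}\Big|\le\sum_k\frac{\hat Z(z_k)}{\Pi'(z_k)}=-\frac{U''(0)}4 .$$

Let $e_1=M,e_2,e_3$ be the elementary symmetric functions of the numbers $i\bar E_j$; they are real. The coefficient of $z^{n-2}$ in $\hat Z$ is $e_1e_2-e_3$. By Newton's identity it equals $\frac13(M^3+\sum\Im E_j^3)$. ∎

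In the defocusing case the quadratic form (2.1) is indefinite, so the polygon argument does not apply. We use the critical-point method of [1] with a different function. Let
$$\Gamma=\bigcup_{j=1}^N[\beta_{2j-1},\beta_{2j}],$$
and call the components of $(0,\infty)\setminus\Gamma$ *bands*. The defocusing amplitude bound of [1] is $|u|\le|\Gamma|$.

**Theorem 4.3 (Sharp Slope Bound for the Defocusing mKdV Equation).** *For $D>0$, put $\theta=\int_\Gamma(s^2+D^2)^{-1/2}\,ds$. On $\mathcal D$,*
$$|u_x|+u^2\coth\theta\le\int_\Gamma\frac{2s^2+D^2}{\sqrt{s^2+D^2}}\,ds .\tag{4.7}$$
*Equality holds at a point with $u=D\sinh\theta$, and every amplitude in $(0,|\Gamma|)$ has this form.*

*Proof.* Here $u=f_{N-1}$ and $u_x=g_{N-1}-h_{N-1}$. The maps $F\mapsto-F$ and $G\leftrightarrow H$ preserve $\mathcal D$. It therefore suffices to bound $J=u_x+u^2\coth\theta$ at a maximum point with $u\ge0$. Put $d=u/\sinh\theta$. We claim that
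$$J+d^2\theta\le2\int_\Gamma\sqrt{s^2+d^2}\,ds .\tag{4.8}$$
This implies (4.7), because $2\sqrt{s^2+d^2}\sqrt{s^2+D^2}\le2s^2+d^2+D^2$.

If $d=0$, the positions of the roots of $G$ and $H$ give $u_x\le\sum(\beta_{2j}^2-\beta_{2j-1}^2)$, which is (4.8). Suppose that $d>0$. At a maximum, $\partial_kJ=0$ for every $k$. By (2.3), this says
$$2\lambda F=d\,(e^\theta H-e^{-\theta}G).\tag{4.9}$$
Put $S=\frac12(e^\theta H+e^{-\theta}G)$, $s=d\sinh\xi$, $\lambda=-s^2$ and $\beta_j=d\sinh\xi_j$. Define
$$K(\xi)=S+dF\sinh\xi\cosh\xi=\frac{e^{\xi-\theta}G-e^{\theta-\xi}H}{2\sinh\xi},\tag{4.10}$$
where the second expression follows from (4.9). Equations (4.9) and (2.1) give
$$K(\xi)K(-\xi)=\lambda F^2+GH=\prod_j(\beta_j^2-s^2).$$
Now $K$ is a Laurent polynomial in $e^{2\xi}$ with exponents between $-N$ and $N$, and it vanishes at one of $\pm\xi_j$ for each $j$. Hence
$$K(\xi)=c\prod_{j=1}^{2N}\sinh(\xi-\epsilon_j\xi_j),\qquad\epsilon_j=\pm1,\quad c\ne0 .\tag{4.11}$$

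On each band, $G$, $H$ and $S$ have a common sign, which alternates from band to band. There $K(\xi)K(-\xi)>0$ and $K(\xi)+K(-\xi)=2S$, so $K$ has the same sign. Consequently $\epsilon_{2j-1}=-\epsilon_{2j}$.

As $\xi\to\infty$, the second expression in (4.10) gives
$$\log\frac{K(-\xi)}{K(\xi)}=2\theta+\frac{4J}{d^2}e^{-2\xi}+O(e^{-4\xi}).$$
Expanding (4.11) in the same way, we find
$$\theta=\sum_j\epsilon_j\xi_j,\qquad J=\sum_j\epsilon_j\beta_j\sqrt{\beta_j^2+d^2}.\tag{4.12}$$
Thus $J+d^2\theta=2\sum_j\epsilon_j\int_0^{\beta_j}\sqrt{s^2+d^2}\,ds$. Since $\epsilon_{2j-1}=-\epsilon_{2j}$, this proves (4.8).

For equality, take $d=D$ and define $K$ by (4.11) with $\epsilon_j=(-1)^j$ and $c=(-D^2)^N$. Then $\sum\epsilon_j\xi_j=\theta$, and $K(\xi)K(-\xi)=\prod(\beta_j^2-s^2)$. Through the first expression in (4.10), the even and odd parts of $K$ define real polynomials $S(\lambda)$ and $F(\lambda)$. Since $K\sim e^{\mp\theta}\lambda^N$ as $\xi\to\pm\infty$, their leading coefficients are $\cosh\theta$ and $D\sinh\theta$. Therefore
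$$G=e^\theta(S-\lambda F/D),\qquad H=e^{-\theta}(S+\lambda F/D)$$
are monic and satisfy (2.1) and (4.9).

On the bands, $GH\ge\prod(\beta_j^2-s^2)>0$. So $G$ and $H$ have the sign of $S$, which is the alternating sign of $K$. Each therefore has one root in each required interval, and the point lies in $\mathcal D$. Formula (4.12) gives equality in (4.7). Finally, $D\sinh\theta$ tends to $0$ as $D\to0$ and to $|\Gamma|$ as $D\to\infty$. ∎

Dividing (4.7) by $D$ and letting $D\to\infty$ recovers $|u|\le|\Gamma|$.

## 5. Soliton Examples

### 5.1 Focusing Case

For $N=1$ we have $X=z^2-|E_1E_2|$. The two sides of (3.8) coincide, so
$$y_*=\frac{\pi}{2\operatorname{agm}\big(M,\,2\sqrt{|E_1E_2|}\big)} .$$
When $E_1=E_2=i\beta$, this equals $\pi/(4\beta)$, the distance to the poles of the soliton $2\beta\operatorname{sech}2\beta x$. For $E_j=i\beta_j$, the invariant (2.1) gives
$$u_x^2=\big((\beta_1+\beta_2)^2-u^2\big)\big(u^2-(\beta_1-\beta_2)^2\big).$$
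By Heron's formula, $|u_x|$ is four times the area of the triangle with sides $|u|,\beta_1,\beta_2$, in agreement with Remark 1.

Multi-solitons and breathers correspond to listing each eigenvalue twice. For the breather with eigenvalues $\pm\alpha+i\beta$, where $\alpha>0$, we have $n=4$ and $M=4\beta$. The breather profile
$$U(x)=2\,\partial_x\arctan\frac{\beta\sin2\alpha x}{\alpha\cosh2\beta x}$$
has $U(0)=M$, so it is the maximal profile by Lemma 2.2. Hence $y_*$ is the first positive root of
$$\beta\sinh2\alpha y=\alpha\cos2\beta y .$$
Corollary 4.1 gives
$$\max_{\mathcal S_0}|u_x|=\begin{cases}8\alpha\beta,&\beta\le(\sqrt2-1)\alpha,\\[2pt]4(\sqrt2+1)\beta^2+4(\sqrt2-1)\alpha^2,&\beta\ge(\sqrt2-1)\alpha .\end{cases}$$
Below the threshold, the maximal slope is exactly that of a linear wave with amplitude $4\beta$ and wavenumber $2\alpha$.

### 5.2 Defocusing Case

For $N=1$, equation (2.1) gives
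$$u_x^2=\big((\beta_2-\beta_1)^2-u^2\big)\big((\beta_2+\beta_1)^2-u^2\big).$$
In the $(u^2,|u_x|)$-plane the bounded orbit is an arc of a hyperbola, and the inequalities (4.7) describe its tangent lines. As $\beta_1\to0$ with $\beta_2=\beta$, the arc becomes the segment $|u_x|=\beta^2-u^2$ traced by the kink $\beta\tanh\beta x$. Inequality (4.7) becomes
$$|u_x|\le(\beta^2-u^2)\sqrt{1+D^2/\beta^2},$$
which the kink attains at every point in the limit $D\to0$.

## 6. Conclusion

The focusing finite-gap solution of largest amplitude majorizes its whole isospectral set in the complex plane, and its first singularity fixes the common strip of analyticity. It also has the largest second derivative. The steepest waves form a different, explicit family, which gives the exact relation between amplitude and maximal slope for both signs of the nonlinearity. Both amplitude theorems of [1] follow as special or limiting cases. The best constants for individual derivatives of order three and higher are not determined here; Corollary 3.1 gives only their optimal exponential growth rate.
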